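# A one-page proof of non-reconstructability in the stochastic block model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neeman and Netrapalli proved that the communities of a sparse stochastic block model cannot be reconstructed when a certain variational quantity $Q$ is less than 1. We give an elementary one-page proof. If many labellings correlate with an algorithm's output, then many pairs of them correlate with each other. So only correlated pairs need to be kept in the second moment, and crude counting shows that their contribution is exponentially small. The proof uses a slightly weaker hypothesis than the original and gives an exponentially small success probability.

## 1. Statement and background

### The model

Fix a probability vector $\pi$ on $[s]$ with positive entries. Fix a symmetric nonnegative $s\times s$ matrix $M$ with $M\pi=d\mathbf 1$, where $d>0$. Under the block model $P$, the labels $\sigma_1,\dots,\sigma_n$ are independent with law $\pi$. Given the labels, each pair $uv$ is an edge of $G$ independently with probability $M_{\sigma_u\sigma_v}/n$. We write $P_0$ for the Erdős–Rényi law $\mathcal G(n,d/n)$ and assume $n>\max_{i,j}M_{ij}$.

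The *type* $R_{\sigma\tau}$ of two labellings $\sigma,\tau\in[s]^n$ is the distribution on $[s]^2$ given by
$$R_{\sigma\tau}(i,j)=\tfrac1n\,\#\{v:\sigma_v=i,\ \tau_v=j\}.$$
For a distribution $\alpha$ on $[s]^2$ with marginals $\alpha_{i\bullet}$ and $\alpha_{\bullet j}$, put $\operatorname{cor}(\alpha)=\sum_i(\alpha_{ii}-\alpha_{i\bullet}\alpha_{\bullet i})$. Define
$$\langle\sigma,\tau\rangle=\operatorname{cor}(R_{\sigma\tau}),\qquad \operatorname{overlap}(\sigma,\tau)=\max_\rho\,\langle\sigma,\rho\circ\tau\rangle,$$
where $\rho$ ranges over the permutations of $[s]$. This is the overlap used in [NN]. The model is *reconstructable* if, for some $\delta>0$ and some algorithm $\mathcal A$, the probability that $\operatorname{overlap}(\sigma,\mathcal A(G))>\delta$ has a positive limit.

Let $A=M-d\mathbf 1\mathbf 1^{\mathsf T}$ and $p=\pi\otimes\pi$, and set
$$F(\alpha)=\frac1{2d}\sum_{i,j,k,l}\alpha_{ij}\alpha_{kl}A_{ik}A_{jl},\qquad D(\alpha)=\sum_{i,j}\alpha_{ij}\log\frac{\alpha_{ij}}{p_{ij}}.$$
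Call $\alpha$ a *coupling* if both of its marginals equal $\pi$. Since $A\pi=0$, we have $F(\alpha)=F(\alpha-p)$. The quantity called $Q(\pi,A/\sqrt{2d})$ in [NN] is therefore
$$Q=\sup\{F(\alpha)/D(\alpha):\ \alpha\ne p\text{ a coupling}\}.$$

The main theorem of Neeman and Netrapalli [NN, Theorem 3.9] states that **if $Q<1$, then the model is not reconstructable.** We prove the following stronger statement.

> **Theorem 1.** Suppose that
> $$F(\alpha)<D(\alpha)\quad\text{for every coupling }\alpha\neq p.\tag{H}$$
> This holds in particular if $Q<1$. Then for every $\delta>0$ there is $c>0$ such that, for all large $n$ and every map $\mathcal A$ from graphs to labellings,
> $$P\big(\operatorname{overlap}(\sigma,\mathcal A(G))>\delta\big)\le e^{-cn}.$$

Randomized algorithms are covered by conditioning on their random bits.

### Earlier proofs

Mossel, Neeman and Sly [MNS] treated two equal classes by a reduction to broadcasting on trees. The general theorem is proved in [NN], and by the same method in Banks, Moore, Neeman and Netrapalli [BMNN, Theorem 2]. That is the simplest proof of the full theorem that I know of. It has four stages:

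1. Expand the second moment of the likelihood ratio to constant order in the exponent.
2. Prove uniform integrability of an exponentiated multinomial quadratic form, and pass to a Gaussian limit.
3. Repeat the computation with finitely many labels pinned, and show that the limit does not depend on those labels.
4. Turn the resulting total variation bound into a bound on posterior marginals, and then on moments of the overlap.

Wu and Xu [WX] give a streamlined account of this method for two equal classes. Gong, Huang and Li [GHL] treat two-class models by combining a bounded second moment with a reduction from recovery to testing. Mossel, Sly and Sohn [MSS] prove, under an additional condition and by a considerably longer argument, that the recovery and testing thresholds coincide. For special families, deeper methods give exact thresholds (see for example [CKPZ]), and we do not improve on those.

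### What is new

The delicate part of the second moment comes from nearly independent pairs of labellings, whose type is close to $p$. Stages 1–3 are needed to evaluate their contribution precisely. We discard these pairs before computing anything, using a one-line geometric inequality.

None of the four stages is then needed. In particular, we never show that the second moment is bounded, and we never consider the posterior distribution. Our only tools are Cauchy–Schwarz, $1+t\le e^t$, compactness, and Hoeffding's inequality for the class sizes.

The exponential bound and the weaker hypothesis (H) come at no extra cost. Section 3 shows that (H) includes the critical point of the two-class model, which the condition $Q<1$ misses.

The individual ingredients are standard. The product formula (2) is the starting point of the second moment computations in [MNS, NN]. Inequality (1) is the familiar Gram matrix argument behind the Johnson bound in coding theory. Second moments restricted to correlated pairs have been used to control posterior samples in other planted problems [MNSSZ], through the planting trick of [AC]. The link between weak recovery and the overlap of two posterior samples appears in [MSS]. Our contribution is the short route from these ingredients to the theorem.

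## 2. Proof of Theorem 1

Fix $\delta>0$ and put $\varepsilon=\delta^2/2$.

**Step 1. Labellings that correlate with a common guess correlate with each other.** Let $\xi$ be a labelling, and let $S$ be a set of labellings with $\langle\sigma,\xi\rangle>\delta$ for all $\sigma\in S$. Take any weights $w_\sigma\ge0$, and let $W=\sum_{\sigma\in S}w_\sigma$. We claim that
$$\varepsilon W^2\le\sum_{\substack{\sigma,\tau\in S\\ \langle\sigma,\tau\rangle\ge\varepsilon}}w_\sigma w_\tau.\tag{1}$$

Define $x^\sigma\in\mathbb R^{n\times s}$ by $x^\sigma_{v,i}=n^{-1/2}\big(\mathbf 1\{\sigma_v=i\}-|\sigma^{-1}(i)|/n\big)$. Then $x^\sigma\cdot x^\tau=\langle\sigma,\tau\rangle\le1$, and in particular $|x^\xi|\le1$. So (1) follows from
$$2\varepsilon W^2\le\Big(x^\xi\cdot\sum_{\sigma\in S}w_\sigma x^\sigma\Big)^2\le\sum_{\sigma,\tau\in S}w_\sigma w_\tau\langle\sigma,\tau\rangle\le\varepsilon W^2+\sum_{\substack{\sigma,\tau\in S\\ \langle\sigma,\tau\rangle\ge\varepsilon}}w_\sigma w_\tau .$$

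**Step 2. Correlated pairs contribute exponentially little to the second moment.** Edges are independent given the labels, and
$$\frac{ab}{r}+\frac{(1-a)(1-b)}{1-r}=1+\frac{(a-r)(b-r)}{r(1-r)}.$$
Summing over all graphs $g$ therefore gives
$$K(\sigma,\tau):=\sum_g\frac{P(g\mid\sigma)P(g\mid\tau)}{P_0(g)}=\prod_{u<v}(1+t_{uv}),\qquad t_{uv}=\frac{A_{\sigma_u\sigma_v}A_{\tau_u\tau_v}}{d(n-d)}.\tag{2}$$
The factors are nonnegative, and $\sum_{u<v}t_{uv}=nF(R_{\sigma\tau})+O(1)$ uniformly in $\sigma,\tau$. Hence $K(\sigma,\tau)\le Ce^{nF(R_{\sigma\tau})}$ for a constant $C=C(M,\pi)$.

A pair of type $\alpha$ has $P(\sigma)P(\tau)=e^{-nD(\alpha)}\prod_v\alpha_{\sigma_v\tau_v}$. The last product sums to 1 over all pairs of labellings, so
$$\sum_{\sigma,\tau:\ R_{\sigma\tau}=\alpha}P(\sigma)P(\tau)\le e^{-nD(\alpha)}.\tag{3}$$

There is $\eta>0$ such that $D(\alpha)-F(\alpha)\ge\eta$ whenever $\operatorname{cor}(\alpha)\ge\varepsilon$ and both marginals of $\alpha$ are within $\eta$ of $\pi$ in every coordinate. Otherwise, a limit point of counterexamples as $\eta\to0$ would be a coupling with $D\le F$ and $\operatorname{cor}\ge\varepsilon$. Since $\operatorname{cor}(p)=0$, this would contradict (H).

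Call a labelling *typical* if its class frequencies are within $\eta$ of $\pi$. Let $B$ be the set of pairs of typical labellings with $\langle\sigma,\tau\rangle\ge\varepsilon$. There are at most $(n+1)^{s^2}$ types, so
$$\sum_{(\sigma,\tau)\in B}P(\sigma)P(\tau)K(\sigma,\tau)\le C(n+1)^{s^2}e^{-\eta n}.\tag{4}$$

**Step 3. Conclusion.** For each graph $g$, let $S_g$ be the set of typical $\sigma$ with $\langle\sigma,\mathcal A(g)\rangle>\delta$, and let $W_g=\sum_{\sigma\in S_g}P(\sigma,g)$. Apply Cauchy–Schwarz, then (1) with $w_\sigma=P(\sigma,g)$, and then (4):
$$
\begin{aligned}
P(\sigma\in S_G)^2=\Big(\sum_gW_g\Big)^2&\le\sum_g\frac{W_g^2}{P_0(g)}\\
&\le\frac1\varepsilon\sum_g\sum_{(\sigma,\tau)\in B}\frac{P(\sigma,g)P(\tau,g)}{P_0(g)}
\le\frac C\varepsilon(n+1)^{s^2}e^{-\eta n}.
\end{aligned}
$$
The same bound holds for each of the $s!$ maps $g\mapsto\rho\circ\mathcal A(g)$. By Hoeffding's inequality, $\sigma$ fails to be typical with probability at most $2se^{-2\eta^2n}$. Therefore
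$$P\big(\operatorname{overlap}(\sigma,\mathcal A(G))>\delta\big)\le 2se^{-2\eta^2n}+s!\,\sqrt{C/\varepsilon}\,(n+1)^{s^2/2}e^{-\eta n/2}.\qquad\blacksquare$$

## 3. Example: two equal classes, including the critical point

Let $\pi=(\frac12,\frac12)$ and $M=\begin{pmatrix}a&b\\b&a\end{pmatrix}$. The couplings are $\alpha=\frac14\begin{pmatrix}1+r&1-r\\1-r&1+r\end{pmatrix}$ with $|r|\le1$, and
$$F(\alpha)=\frac{(a-b)^2}{2(a+b)}\cdot\frac{r^2}2,\qquad D(\alpha)=\sum_{k\ge1}\frac{r^{2k}}{2k(2k-1)}=\frac{r^2}2+\frac{r^4}{12}+\cdots.$$
Thus $Q=(a-b)^2/(2(a+b))$, and (H) holds exactly when $(a-b)^2\le2(a+b)$.

Theorem 1 therefore gives non-reconstructability in the whole sharp range found in [MNS], with no use of trees. In the case of equality, cycle counts distinguish $P$ from $P_0$ (see [MSS, §1.1]). The second moment is then unbounded, so the method of [NN] does not apply.

## Appendix. The companion results on testing

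*Nothing in this appendix is used in the proof of Theorem 1.*

Besides their main theorem, Neeman and Netrapalli evaluate the second moment and deduce contiguity [NN, Theorems 3.8 and 3.7]. For completeness we derive these results from (2) as well. We follow their strategy, but replace the Gaussian computation by a subgraph expansion of the kind used in [HS]. Mutual contiguity needs a proviso that is missing from [NN].

Let $\sqrt n\ll a_n\ll n$. Let $\Omega$ be the set of labellings in which every class $i$ has size within $a_n$ of $n\pi_i$, and let $\tilde P$ be the law of $G$ given $\sigma\in\Omega$. Put
$$T=\operatorname{diag}(\pi)M/d,\qquad \mu_k=\frac{d^k}{2k},\qquad\theta_k=\operatorname{tr}T^k-1,\qquad V_n=\sum_g\frac{\tilde P(g)^2}{P_0(g)}.$$

> **Proposition 2.** If $Q>1$, then $V_n\to\infty$. If $Q<1$, then
> $$V_n\to\exp\sum_{k\ge3}\mu_k\theta_k^2<\infty,\tag{5}$$
> and $P_0(E_n)\to0$ implies $P(E_n)\to0$ for all sequences of graph events $E_n$. In that case the converse implication holds if and only if $\operatorname{tr}M^3>0$.

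**Proof.** Let $\mathbb E$ denote expectation over independent $\sigma,\tau\sim\pi^{\otimes n}$, and write $R=R_{\sigma\tau}$. Then $V_n=(1+o(1))\,\mathbb E[K;\ \sigma,\tau\in\Omega]$. Since $t_{uv}=O(1/n)$, formula (2) gives $K=e^{nF(R)+O(1)}$.

If $Q>1$, choose a coupling $\alpha$ with $F(\alpha)>D(\alpha)$ and a type within $O(1/n)$ of it. By Stirling's formula, this type alone contributes $e^{n(F(\alpha)-D(\alpha))+o(n)}\to\infty$.

Now suppose $Q<1$. The coupling $\operatorname{diag}(\pi)$ shows that $Q\ge0$. Fix $q\in(Q,1)$ and $z\in(1,1/q)$.

*(i) For some $\eta>0$, we have $F(\alpha)\le qD(\alpha)$ whenever both marginals of $\alpha$ are within $\eta$ of $\pi$.*

Use the Euclidean norm $\|h\|^2=\sum h_{ij}^2/p_{ij}$, so that $D(\alpha)\sim\frac12\|\alpha-p\|^2$ as $\alpha\to p$. Let $h$ be the orthogonal projection of $\alpha-p$ onto the matrices with zero row and column sums. The orthogonal complement consists of the matrices $\big(p_{ij}(\beta_i+\gamma_j)\big)$, which $A\otimes A$ annihilates. Hence $F(\alpha)=F(h)$.

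Applying the definition of $Q$ to $p+th$ and letting $t\to0$ gives
$$F(h)\le\tfrac Q2\|h\|^2\le\tfrac Q2\|\alpha-p\|^2.$$
So $F\le qD$ on an open neighbourhood of $p$. Outside that neighbourhood, $F<qD$ on couplings, and the compactness argument of Step 2 supplies $\eta$. From now on, "typical" refers to this $\eta$.

*(ii) We have $\mathbb E[e^{znF(R)};\ \sigma,\tau\text{ typical}]\le\mathbb E\,e^{zqnD(R)}=O(1)$.*

The inequality is (i). By (3), types outside a small fixed neighbourhood of $p$ contribute $o(1)$ to the second expectation. By Stirling's formula, the other types contribute at most a constant times
$$n^{-(s^2-1)/2}\sum_\alpha e^{-(1-zq)n\|\alpha-p\|^2/4}.$$
This is bounded, being a Riemann sum for a Gaussian integral in dimension $s^2-1$.

By Hölder's inequality, (ii) and $P(\Omega)\to1$ imply that $V_n=\mathbb E[K;\ \sigma,\tau\text{ typical}]+o(1)$.

*(iii) The limit.* Expand
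$$\mathbb E\Big[\prod_{u<v}(1+yt_{uv});\ \sigma,\tau\text{ typical}\Big]=\sum_mc_{n,m}y^m.$$
With $H$ ranging over the $m$-element edge sets of the complete graph, the coefficients are
$$c_{n,m}=\frac1{(d(n-d))^m}\sum_H\Big(\mathbb E\Big[\prod_{uv\in H}A_{\sigma_u\sigma_v};\ \sigma\text{ typical}\Big]\Big)^2\ge0.$$
Taking $y=z$ and using (ii) gives $c_{n,m}=O(z^{-m})$, uniformly in $m$ and in large $n$. At $y=1$ we may therefore take limits term by term.

For fixed $m$, dropping the word "typical" causes an exponentially small error. After that, any $H$ with a vertex of degree one contributes zero, because $A\pi=0$. Those $H$ that span fewer than $m$ vertices contribute $O(1/n)$ in total. Only vertex-disjoint unions of cycles remain.

For a $k$-cycle, the expectation is $\operatorname{tr}\big((\operatorname{diag}(\pi)A)^k\big)=d^k\theta_k$. The number of unions with $m_k$ cycles of each length $k$ is $(1+o(1))\,n^m/\prod_k(2k)^{m_k}m_k!$. So $c_{n,m}$ tends to the coefficient of $y^m$ in $\exp\sum_{k\ge3}\mu_k\theta_k^2y^k$. This proves (5).

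*(iv) Contiguity.* Cauchy–Schwarz gives $P(E_n)\le\sqrt{V_nP_0(E_n)}+o(1)$, which is the first implication. For the converse we use two published results, as [NN] do.

- The numbers of $k$-cycles, $k\ge3$, converge jointly to independent Poisson variables. Their means are $\mu_k$ under $P_0$, and $\mu_k(1+\theta_k)$ under $P$ and hence under $\tilde P$ [BJR].
- Given these Poisson limits and (5), the laws $\tilde P$ and $P_0$ are mutually contiguous provided every $\theta_k>-1$. This is the small subgraph conditioning theorem [J].

If $\operatorname{tr}M^3>0$, the support of $M$ has closed walks of every length $k\ge3$, since one can go back and forth along an edge. Then every $\theta_k>-1$, and the converse follows because $\tilde P$ and $P$ differ by $o(1)$ in total variation.

If $\operatorname{tr}M^3=0$, then $G$ never contains a triangle under $P$. Under $P_0$ it contains one with probability tending to $1-e^{-d^3/6}>0$, so the converse fails. $\blacksquare$

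The exceptional case does occur: $a=0$, $b=1$ in Section 3 gives $Q=\frac12$ and a bipartite graph. It has no effect on Theorem 1.
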